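\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{How much of a quantum recurrence is carried by Bohmian trajectories that follow the classical orbit?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the classical limit of de Broglie-Bohm (BB) trajectories, beyond any number of caustics, for a short pulse launched into a smooth potential or into the hydrogen atom in a magnetic field. The limiting trajectories are made of classical arcs. They change arc where the wave front crosses itself, according to an explicit rule that involves only the classical fluxes and the rank of the particle within the pulse. For hydrogen with a generic axially symmetric launch, this describes almost every trajectory over any finite time, at every field strength. We deduce a closed formula for the fraction of a recurrence carried by particles that have followed the classical orbit all the way. Every value between zero and one occurs. The pulse duration is assumed to vanish no faster than $\hbar^{\kappa}$, with $\kappa<1/3$.
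\end{abstract}

\maketitle

\section{Introduction}

An electron wave launched near the nucleus of an atom in an external field comes back at the periods of the closed classical orbits. Closed orbit theory explains these recurrences by propagating the wave along classical rays \cite{delos,fw}. In the de Broglie-Bohm (BB) theory \cite{holland} the electron has a trajectory of its own. One may therefore ask whether an electron detected in a recurrence has actually travelled around the orbit.

Matzkin \cite{matzkin} studied this question numerically for hydrogen in a magnetic field. The individual trajectories he computed lack the classical periods. The recurrences were recovered only from the ensemble, and their dynamical connection with the orbits was left open. Later computations showed BB particles passing from one wavepacket to another when the packets meet \cite{billiard}, including packets of unequal weights \cite{sanz}. The mismatch with classical motion has recently been stressed again \cite{ozorio}.

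On the rigorous side, BB trajectories are known to become classical for a single semiclassical wavepacket \cite{dr,mps}, and for WKB states before the first caustic \cite{fkms}. Beyond the caustic, Figalli, Klein, Markowich and Sparber \cite{fkms} obtained the limiting distribution of positions and velocities, and proved that convergence to the classical flow fails in general. They did not identify the limiting trajectories.

Here we identify them for pulsed waves. Define the \emph{rank} $q\in(0,1)$ of a particle as the fraction of the pulse lying ahead of it on its ray. We show that in the limit $\hbar\to0$ the rank is conserved along a ray and is replaced by $1-q$ at a caustic. Where the wave front crosses itself, the rank is shifted by a ratio of classical fluxes, and the particle changes ray if the shifted value falls outside $(0,1)$. The fraction of a recurrence carried by particles that follow its orbit is then
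\begin{equation}
W=\Big(1-\max_i Q_i+\min_i Q_i\Big)_+ , \label{W}
\end{equation}
where the $Q_i$ are the accumulated shifts along the orbit and $x_+=\max(x,0)$.

The rank is suggested by the familiar conservation of quantiles in one-dimensional BB motion \cite{bdgpz,brandt}. No such law holds exactly in several dimensions. Our main step is to construct an approximate invariant that replaces it in the interference region.

Sec.~II describes the system and its wavefunction. Sec.~III derives the local motion of the particle. The global results are stated and proved in Sec.~IV and discussed in Sec.~V.

\section{A pulse in the hydrogen atom in a magnetic field}

Let $H=-\hbar^2\nabla^2/2+V$. For hydrogen with $L_z=0$,
\begin{equation}
V=-\frac1r+\frac{B^2\varrho^2}{8},
\end{equation}
and all data are taken axially symmetric. We omit the uniform Larmor rotation, which affects the classical and BB motions alike, and measure distances in the half-plane $(\varrho,z)$. By scaling, $\hbar\to0$ at fixed energy and field is the limit of high excitation at fixed scaled energy \cite{fw}. A classical trajectory that hits the nucleus is continued by retracing its path. Except for Theorem 2 and the examples, everything below also applies to any smooth $V$ bounded below on $\mathbb R^d$.

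\emph{The initial state.} Let $S$ be a smooth local solution of $|\nabla S|^2/2+V=E$, and let $Y$ be a hypersurface transverse to $\nabla S$, for instance a sphere around the nucleus. The \emph{ray} $x(y,s)$ is the classical trajectory leaving $y\in Y$ with momentum $\nabla S(y)$ at $s=0$. Put $J=\det\partial x/\partial(y,s)$. Using $(y,s)$ as coordinates near $Y$, we take
\begin{equation}
\psi(x,0)=(\tau|J|)^{-1/2}\,a(y)\,f(-s/\tau)\,e^{iS/\hbar}. \label{init}
\end{equation}
Here $a\in C_c^\infty(Y)$, and $\mu=|a|^2dy$ is a probability measure. The envelope $f$ is smooth, nonzero on $(-1,1)$, zero elsewhere, and $\int|f|^2=1$. The duration $\tau=\tau(\hbar)$ satisfies
\begin{equation}
\tau\to0,\qquad \tau\ge\hbar^\kappa\quad\text{for some }\kappa<1/3 .
\end{equation}
Thus $\varepsilon_0=\hbar/\tau^3$ obeys $\varepsilon_0\log(1/\tau)\to0$.

\emph{The front.} The front consists of the space-time points $(x(y,t),t)$ with $y\in\operatorname{supp}a$. Away from the nucleus we distinguish four kinds of point, according to the rays that arrive there \emph{at that time}.
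\begin{itemize}
\item An \emph{ordinary point}: one ray, with $J\neq0$.
\item A \emph{crossing}: exactly two rays, both with $J\ne0$.
\item A \emph{fold}: one ray, at a Whitney fold of the map $(y,s)\mapsto x$. This is the usual simple caustic.
\item An \emph{axial focus}, in hydrogen: the rotated copies of one ray crossing the field axis, the Jacobian of the motion in the meridian plane being nonzero.
\end{itemize}
We call the last three \emph{events}, and the last two \emph{reflections}.

Near an event two branches $k=1,2$ of rays pass through each $x$ (on the lit side of a fold, or off the axis). Let $y_k$, $T_k$, $S_k$, $p_k=\nabla S_k$ and $J_k$ be their launch points, travel times, actions, momenta and Jacobians. Their Van Vleck amplitudes $A_k$ equal $a(y_k)|J_k|^{-1/2}$ times a Maslov phase. At a reflection, branch 1 is the incoming one. We have $p_k\cdot\nabla T_k=1$ and $|p_1|=|p_2|$.

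We use $\xi=(y_1,T_1)$ as coordinates, so that $dx=|J_1|d\xi$. Write $v_k=(p_k\cdot\nabla)\xi$ and $b_k=|J_1|^{1/2}A_k$, and define
\begin{equation}
D=T_1-T_2,\qquad \beta_k=p_k\cdot\nabla D,\qquad \phi_k=|b_k|^2\beta_k . \label{flux}
\end{equation}
Up to a common positive factor, $\phi_k$ is the signed classical flux of branch $k$ through the surface $D=0$.

At a reflection the branches are exchanged by a smooth involution of $(y,s)$ space. Its fixed set is the boundary of the $\xi$ domain, and its determinant there is $-1$. For an axial focus it is induced by $\varrho\to-\varrho$; the azimuth does not vary and is suppressed. Hence $T_k,S_k,b_k,v_k$ are smooth in $\xi$ up to the boundary, where
\begin{equation}
D=0,\qquad \phi_2=-\phi_1 . \label{refl}
\end{equation}

A point of the front is \emph{regular} if it is ordinary, or if it is an event with $\beta_1\beta_2\ne0$. This is an open condition. Put $\Lambda=|p_1-p_2|^2/2$. At a regular crossing or axial focus $\Lambda>0$, because $p_1=p_2$ would give $\beta_1=0$. At a regular fold $|S_1-S_2|=\frac43\sigma^3$, where $\sigma^2$ is a smooth function of $x$ with a simple zero on the caustic. Then $D/\sigma$ and $\Lambda/\sigma^2$ are smooth in $\xi$ and nonzero.

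Fix $c>0$. By the \emph{allowed region} we mean a small fixed space-time neighbourhood of a regular point, restricted to $|D|\ge c\tau$ at a reflection. In the allowed region of any event,
\begin{equation}
\Lambda\gtrsim\tau^2,\qquad |\partial_\xi\Lambda|\lesssim\Lambda/\tau,\qquad |\partial_\xi(S_1-S_2)|\lesssim\Lambda . \label{Lam}
\end{equation}

\medskip\noindent\textbf{Lemma 1.} \emph{Put $u_k=(t-T_k)/\tau$ and $w_k=b_kf(u_k)e^{iS_k/\hbar}$. Uniformly in the allowed region,}
\begin{equation}
\begin{aligned}
(\tau|J_1|)^{1/2}e^{iEt/\hbar}\,\psi&=w_1+w_2+O(\varepsilon),\\
(\tau|J_1|)^{1/2}e^{iEt/\hbar}\,(-i\hbar\nabla\psi\cdot\nabla)\xi&=v_1w_1+v_2w_2+O(\varepsilon),
\end{aligned}\label{wave}
\end{equation}
\emph{where $\varepsilon=\hbar/[\tau^2(\tau+|D|)]\le\varepsilon_0$. Near an ordinary point this holds with $w_2=0$ and $\varepsilon=\hbar/\tau^2$.}

\medskip\noindent\emph{Proof.} We use Maslov's theorem \cite{maslov} in the following form. Over bounded times, a WKB state with smooth compactly supported amplitude evolves into a finite sum of oscillatory integrals, up to $O(\hbar^\infty)$ locally in $C^1$. These integrals are attached to the Lagrangian manifold transported by the classical flow, and any nondegenerate phase function generating a piece of it may be used. They depend smoothly on parameters, and away from caustics their leading term is the Van Vleck sum.

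For hydrogen this remains true away from the nucleus, by the Kustaanheimo-Stiefel lift used in \cite{gk}. Indeed, on $\mathbb R^4$ with $r=|U|^2$, the operator $r(H-i\hbar\partial_t)$ becomes
\[
-\hbar^2\nabla_U^2/8-1+|U|^2(B^2\varrho^2/8-i\hbar\partial_t).
\]
This operator is formally self-adjoint, has smooth coefficients, and its characteristics give the continued rays. Apply Maslov's construction to it and average over the fibres of the lift. The result is a smooth function of $(x,r,t)$, compactly supported in $x$, and so lies in the domain of $H$. It solves the Schr\"odinger equation up to $r^{-1}O(\hbar^\infty)$. This residual and its time derivatives are $O(\hbar^\infty)$ in $L^2(\mathbb R^3)$. Duhamel's formula and local elliptic regularity give the stated error.

Now write $f(u)=\int\hat f(\omega)e^{-i\omega u}d\omega$. Then
\begin{equation}
\psi=\tau^{-1/2}\int\hat f(\omega)\,\Psi_{\lambda}\,d\omega,\qquad \lambda=\hbar\omega/\tau, \label{sup}
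\end{equation}
where $\Psi_\lambda$ evolves from $\chi(s)a|J|^{-1/2}e^{i(S+\lambda s)/\hbar}$. The fixed cutoff $\chi$ equals 1 near $s=0$. Its support can be taken so small that only the branches listed above contribute near the given point.

Conservation of the norms $\|H^n\Psi_\lambda\|$ bounds $\Psi_\lambda$ locally in $C^1$ by a polynomial in $|\lambda|$ and $1/\hbar$. Since $\hat f$ decreases rapidly, we may restrict (\ref{sup}) to $|\omega|\le\hbar^{-\nu}$, with $0<\nu<1-3\kappa$. Then $\lambda=o(\tau^2)$.

The phase $R_k(x,t;\lambda)$ of each branch is a stationary value of $S+\lambda s$ plus the action from the initial point. At $\lambda=0$ we therefore have
\[
R_k=S_k-Et,\qquad \partial_\lambda R_k=T_k-t .
\]
At an ordinary point or a crossing, Taylor expansion shows that the branch equals $A_ke^{i(S_k-Et)/\hbar}e^{-i\omega u_k}$ up to $O((1+\omega^2)\hbar/\tau^2)$. Applying $-i\hbar\nabla$ multiplies it by $p_k$, with the same error. Integration over $\omega$ gives (\ref{wave}).

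At a fold, the Airy normal form \cite{hormander} is
\[
\Psi_\lambda=e^{iR_0/\hbar}\big[\hbar^{-1/6}c_0\operatorname{Ai}(-\hbar^{-2/3}\zeta)+\hbar^{1/6}c_1\operatorname{Ai}'(-\hbar^{-2/3}\zeta)\big]+O(\hbar^\infty).
\]
The functions $R_0,\zeta,c_0,c_1$ are smooth in $(x,t,\lambda)$, and $\zeta=\sigma^2+O(\lambda)$. In the allowed region $\sigma\gtrsim\tau$, so the large-argument expansions apply. They give two branches with phases $R_0\pm\frac23\zeta^{3/2}$. Relative to $|J_1|^{-1/2}$, the errors are as follows.
\begin{itemize}
\item The Airy expansions contribute $O(\hbar/\sigma^3)$.
\item Setting $\lambda=0$ in the amplitudes contributes $O(|\lambda|/\sigma^2)$.
\item Linearizing the phases in $\lambda$ contributes $O(\lambda^2/(\hbar\sigma))$.
\item Replacing $-i\hbar\nabla$ by $p_k$ contributes $O(|\lambda|/\sigma+\hbar/\sigma^2)$, to be multiplied by $|\nabla\xi|=O(1/\sigma)$.
\end{itemize}
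Each is $O((1+\omega^2)\varepsilon)$, and $v_k$ is bounded. This gives (\ref{wave}).

At an axial focus, let $R(\varrho,z,t;\lambda)$ be the phase of the meridian motion, with $\varrho$ signed. It is smooth, and $\partial_\varrho R\ne0$. The rotated Lagrangian manifold is generated by the phase $R(\varrho\cos\alpha,z,t;\lambda)$, integrated over the angle $\alpha$. Stationary phase at $\alpha=0,\pi$, with large parameter $\varrho/\hbar$, gives the two branches of $\Psi_\lambda$ and of $-i\hbar\nabla\Psi_\lambda$. The relative error is $O(\hbar/\varrho)=O(\hbar/\tau)$. The expansion in $\lambda$ is then the same as at a crossing. \hfill$\square$

\section{De Broglie-Bohm trajectories near the front}

The BB particle obeys $\dot X=\hbar\operatorname{Im}(\nabla\psi/\psi)$, with $X(0)$ distributed as $|\psi(\cdot,0)|^2$. For our potentials, and initial states in the domain of every power of $H$, almost every trajectory exists for all time and $X(t)$ has density $|\psi(\cdot,t)|^2$ (Corollary 3.2 of \cite{bdgpz}).

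Put $G(u)=\int_{-\infty}^u|f|^2$ and $G_k=G(u_k)$. The rank of a particle in pulse $k$ is $G_k$. By (\ref{init}), the initial ray and rank $(y,q)$ have the law $P=\mu\otimes dq$ for every $\hbar$.

Let $n=|J_1||\psi|^2$ be the density in the coordinates $\xi$. Let $I=\operatorname{Re}(w_1\bar w_2)$, and let $L_k=\partial_t+v_k\cdot\partial_\xi$ be the derivative along branch $k$. By Lemma 1, a smooth function $h(\xi,t)$ varies along a BB trajectory according to
\begin{equation}
\tau n\,\dot h=(|w_1|^2+I)\,L_1h+(|w_2|^2+I)\,L_2h+O(\varepsilon|\partial_{\xi,t}h|). \label{master}
\end{equation}

\emph{Motion in a single pulse.} Suppose that $G_k$ is bounded away from 0 and 1, and $b_k$ away from 0. Near an event, suppose also that $|D|\ge2\tau$. Since
\begin{equation}
u_2=u_1+D/\tau, \label{uu}
\end{equation}
the other pulse vanishes. Equation (\ref{master}) then gives the pointwise estimates
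\begin{equation}
\dot\xi=v_k+O(\varepsilon),\qquad \dot y_k=O(\varepsilon),\qquad \dot u_k=O(\varepsilon/\tau). \label{single}
\end{equation}
Near an event $\dot D=\beta_k+o(1)$, so $\int\varepsilon\,dt/\tau=O(\varepsilon_0\log(1/\tau))$. Near an ordinary point this integral is $O(\varepsilon_0)$. Hence the ray and the rank change by $o(1)$. In particular, the assumed bounds on $G_k$ and $b_k$ persist.

\emph{An invariant in the interference layer.} Let $\Omega$ be the part of the allowed region of an event where $|D|\le3\tau$ and $|u_1|\le5$. The wavefunction may have nodes there, so the velocity need not be bounded. Consider
\begin{equation}
F=\phi_1G_1+\phi_2G_2,\qquad C=\frac{\hbar\,\beta_1\beta_2}{\tau\Lambda}\operatorname{Im}(w_1\bar w_2).
\end{equation}
We have $L_ku_k=0$, $L_1u_2=\beta_1/\tau$ and $L_2u_1=-\beta_2/\tau$. Therefore
\[
L_1F=\frac{\beta_1\beta_2}{\tau}|w_2|^2+O(1),\qquad L_2F=-\frac{\beta_1\beta_2}{\tau}|w_1|^2+O(1).
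\]
Because $|p_1|=|p_2|$, we also have $L_1(S_1-S_2)=\Lambda=-L_2(S_1-S_2)$. By (\ref{Lam}), $C=O(\varepsilon_0)$ and $\partial_{\xi,t}C=O(1/\tau)$. Derivatives of $C$ that do not fall on the oscillating exponential are $O(\varepsilon_0/\tau)$. It follows that
\begin{equation}
\begin{aligned}
L_1(F+C)&=\phantom{-}\frac{\beta_1\beta_2}{\tau}\,(|w_2|^2+I)+O(1+\varepsilon_0/\tau),\\
L_2(F+C)&=-\frac{\beta_1\beta_2}{\tau}\,(|w_1|^2+I)+O(1+\varepsilon_0/\tau).
\end{aligned}
\end{equation}
When these are inserted in (\ref{master}) the leading terms cancel, and
\[
\tau n\,\Big|\frac{d}{dt}(F+C)\Big|\lesssim1+\varepsilon_0/\tau .
\]
The $(\xi,t)$ volume of $\Omega$ is $O(\tau^2)$. Since the particle has density $n$ at each time,
\begin{equation}
\mathbb E\int\mathbf 1_\Omega\Big|\frac{d}{dt}(F+C)\Big|\,dt=\int_\Omega n\Big|\frac{d}{dt}(F+C)\Big|\,d\xi\,dt\lesssim\tau+\varepsilon_0 . \label{L1}
\end{equation}
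No division by $n$ has been made, so the nodes need no separate treatment. In the same way, $n+n|\dot\xi|\lesssim1/\tau$ shows that the mean time spent in $\Omega$ and the mean distance travelled there are $O(\tau)$.

\emph{The passage rule.} Represent the particle by the point $(G_1,G_2)$ of the unit square. The horizontal edges describe a particle in pulse 1 alone, and the vertical edges a particle in pulse 2 alone. A particle arriving on branch 1 with rank $q$ starts at $(q,0)$ if $\beta_1>0$, and at $(q,1)$ if $\beta_1<0$. Its \emph{chord} is the intersection of the square with the line
\begin{equation}
\phi_1G_1+\phi_2G_2=\text{const}
\end{equation}
through that point. The fluxes are evaluated where its ray meets $D=0$.

\medskip\noindent\textbf{Lemma 2.} \emph{Consider particles approaching a regular event, with $(y,q)$ in a compact set on which $a(y)\ne0$ and the chords avoid the corners. Apart from a set of probability $o(1)$, they pass through the layer in time $o(1)$ and with displacement $o(1)$. They leave on the branch, and up to $o(1)$ with the rank, given by the other end of the chord.}

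\medskip\noindent\emph{Proof.} By (\ref{single}) the particle reaches $|D|=3\tau$ with its ray and rank unchanged up to $o(1)$. Apply Markov's inequality to (\ref{L1}) and to the bounds following it. Outside a set of probability $o(1)$, the time spent in $\Omega$, the distance travelled there and the variation of $F+C$ are all $o(1)$. So the $\phi_k$ are constant up to $o(1)$, and $(G_1,G_2)$ stays within $o(1)$ of the chord until the first exit from $\Omega$.

Since the chord avoids the corners, one of the $|u_k|$ is always less than 1. By (\ref{uu}), $|u_1|<4$, and the exit is not through $|u_1|=5$.

At a reflection, (\ref{refl}) shows that $|G_1-G_2|$ stays close to $q$ or to $1-q$. On the other hand $|G_1-G_2|\le\max|f|^2\,|D|/\tau$. If $c$ was chosen small enough for the compact set, the particle never reaches $|D|=c\tau$.

The exit is thus through $|D|=3\tau$. There $(G_1,G_2)$ lies on the boundary of the square, hence near an end of the chord. Near the starting end the particle is in pulse 1 alone, on the incoming side. By (\ref{single}) it is then moving into the layer and cannot exit. It must leave at the other end. \hfill$\square$

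\medskip
The chord is traversed in the direction $(-\phi_2,\phi_1)$, which makes the rule explicit. At a \emph{reflection}, the particle continues on the outgoing branch with rank $1-q$. At a \emph{crossing}, put
\begin{equation}
\delta=-\frac{\phi_2}{|\phi_1|}=\frac{|A_2|^2}{|A_1|^2}\,\frac{1-p_2\cdot\nabla T_1}{|1-p_1\cdot\nabla T_2|}. \label{delta}
\end{equation}
If $0<q+\delta<1$, the particle stays on its ray with rank $q+\delta$. If $q+\delta\notin[0,1]$, it transfers to ray 2 with rank
\begin{equation}
q'=\mathbf 1_{\{\phi_1<0\}}+\frac{\phi_1}{\phi_2}\big(q-\mathbf 1_{\{\phi_2<0\}}\big). \label{switch}
\end{equation}

\section{Results}

For $a(y)\ne0$ and $q\in(0,1)$, define the \emph{broken ray} $Z(t;y,q)$ by following the ray $y$ and applying the passage rule at each event. The construction stops if it reaches an irregular point or a chord ending in a corner. Events cannot accumulate at a regular point, because $|D|$ increases along the outgoing rays. The broken ray does not depend on $\hbar$, $\tau$, $f$ or the Maslov phases.

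\medskip\noindent\textbf{Theorem 1.} \emph{Fix $t_*>0$, and let $\mathcal A$ be the set of $(y,q)$ for which the construction does not stop at any time in $[0,t_*]$. For every $\eta>0$,}
\begin{equation}
\lim_{\hbar\to0}P\Big\{(y,q)\in\mathcal A:\ \sup_{0\le t\le t_*}|X(t)-Z(t;y,q)|>\eta\Big\}=0 .
\end{equation}

\noindent\emph{Proof.} A broken ray starting in $\mathcal A$ has finitely many events, and is covered by finitely many of the neighbourhoods used in Lemma 1. Each event is met transversally, and the rule is continuous away from the corners. Hence all nearby initial data give the same sequence of passages. (A crossing with a ray of zero amplitude has no effect.) In particular $\mathcal A$ is open.

On a small compact neighbourhood of the initial datum, apply (\ref{single}) and Lemma 2 alternately. After finitely many steps the accumulated errors in ray, rank and position are $o(1)$, outside a set of probability $o(1)$. Finitely many such neighbourhoods cover $\mathcal A$ up to arbitrarily small probability. \hfill$\square$

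\medskip
The passage rule preserves $\mu\otimes dq$. Indeed, the rays of branch $k$ through an element $d\Sigma$ of a crossing surface have $\mu$-measure proportional to $|\phi_k|d\Sigma$. On the corresponding edge of the square, $|\phi_k\,dq|=|dF|$, and $F$ takes the same value at both ends of a chord. At a reflection the claim is immediate. The rule is also invertible. Thus the map from the initial ray and rank to those at time $t$ is injective and measure preserving on its domain. We use this to show that the construction generically never stops.

\medskip\noindent\textbf{Theorem 2.} \emph{Consider hydrogen at any $E$ and $B$, with a launch surface whose meridian section is a finite union of arcs, such as a sphere. After an arbitrarily small smooth change of the launch points and directions, $P(\mathcal A)=1$ for every $t_*$. Symmetry under $z\to-z$, if present, can be kept.}

\medskip\noindent\emph{Proof.} Work in the meridian plane with $\varrho$ signed. Let $\Gamma$ be the group generated by $\varrho\to-\varrho$, and by $z\to-z$ if that symmetry is imposed. We call the fixed lines of these maps mirrors. Modulo $\Gamma$, the launch consists of arcs $y\mapsto(x,\vartheta)$ in the energy shell, where $\vartheta$ is the direction of $p$. Any small change of these arcs is again a launch, since $S$ is recovered from $dS=p\cdot dx$ and the method of characteristics.

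Add to each of the three components a cubic polynomial in $y$, multiplied by a fixed function that is positive inside the arcs and flat at their ends. By Hermite interpolation, the coefficients vary independently the 2-jet at one point, the 1-jets at two points, or the values at three points. The same holds at time $t$, because the flow is a local diffeomorphism of the shell. By the parametric transversality theorem, for almost all coefficients, each system of $m$ independent conditions on these jets in $m$ unknowns has only isolated solutions.

Let $j=\partial_yx\wedge p$ be the planar Jacobian, and let $N$ span the kernel of $dx$ where $j=0$. At a fold, $\beta_1=2(\partial_sj)(Ns)/(Nj)$. When a ray meets its own image on a mirror, $\beta_1=2p_\perp\partial_\perp T$. An irregular point away from the nucleus therefore solves one of the following systems.
\begin{itemize}
\item \emph{One ray: two conditions on $(y,t)$.} Either $p=0$; or $\partial_yx=0$; or $j=0$ together with $\partial_sj=0$ or $Nj=0$; or $x$ is on a mirror, together with $j=0$, $p$ tangent to it, or $\partial_yx$ normal to it. The conditions $p=0$ are independent because $\nabla V\ne0$. For $p\ne0$, the conditions on $\partial_sj$ and $Nj$ are independent of $j=0$, since they contain $\partial_y\vartheta$ and $\partial_y^2x\wedge p$ respectively with nonzero coefficients.
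\item \emph{Two rays: three conditions on $(y_1,y_2,t)$.} The positions coincide modulo $\Gamma$. In addition one Jacobian vanishes, or the point is on a mirror, or the directions of the momenta agree, or $p_1-p_2\neq0$ is tangent to one of the fronts.
\item \emph{Three rays: four conditions on $(y_1,y_2,y_3,t)$.} The three positions coincide modulo $\Gamma$.
\end{itemize}
Collision orbits form a countable union of surfaces in the three-dimensional shell, so generically only countably many rays collide. There remain the finitely many rays launched on a mirror, which stay on it. Meeting one of them imposes two conditions on $(y,t)$. Their meetings with each other and their conjugate times are isolated away from collisions.

Generically, then, there are countably many irregular points. Only countably many meridian rays pass through each, since triples are countable.

Fix an irregular point $(x_+,t_+)$. The bound $|\dot x|^2\le2(E+1/r)$ shows that a ray or a broken ray moves by at most $K\ell^{2/3}$ in a time $\ell\le1$, for some constant $K$. A broken ray ending at $(x_+,t_+)$ is therefore, at time $t_+-\ell$, on a ray with
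\[
|x(y,t_+)-x_+|\le2K\ell^{2/3}.
\]
By measure preservation, the probability of this is at most the $\mu$-measure of these rays. It tends to zero with $\ell$.

Finally, for fixed $y$ there are countably many finite sequences of passages. Along each one the rank is a nonconstant affine function of $q$. So only countably many $q$ lead to a corner. \hfill$\square$

\medskip
We now turn to the recurrences. As in \cite{matzkin}, we observe the probability density at a point $x_*$ of the returning orbit. Let $\gamma(t)=x(y_0,t)$, with $a(y_0)\ne0$, and let $x_*=\gamma(t_*)$. Number the crossings on $\gamma$ in order of time. Let $\delta_l$ be the shift (\ref{delta}) at the $l$th crossing, with $\gamma$ as branch 1, and let $m_l$ be the number of reflections before it. Define
\begin{equation}
Q_0=0,\qquad Q_i=\sum_{l=1}^i(-1)^{m_l}\delta_l .
\end{equation}

\noindent\textbf{Theorem 3.} \emph{Suppose that every point of $\gamma$ with $0\le t\le t_*$ is regular, and that the last one is ordinary. For every sufficiently small $\eta>0$,}
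\begin{equation}
\lim_{\ell\to0}\lim_{\hbar\to0}P\Big(\sup_{0\le t\le t_*}|X(t)-\gamma(t)|<\eta\ \Big|\ |X(t_*)-x_*|<\ell\Big)=W,
\end{equation}
\emph{with $W$ given by Eq.~(\ref{W}). No assumption is needed on the rest of the front.}

\medskip\noindent\emph{Proof.} Along $\gamma$, let $\tilde q$ be the rank after an even number of reflections, and one minus the rank after an odd number. Reflections leave $\tilde q$ unchanged, and the $l$th crossing adds $(-1)^{m_l}\delta_l$ to it. The broken ray stays on $\gamma$ exactly when $0<q+Q_i<1$ for all $i$, that is, when
\begin{equation}
-\min_iQ_i<q<1-\max_iQ_i . \label{interval}
\end{equation}
This interval has length $W$, and so has the interval of final ranks. Nearby rays $y$ give in the same way a length $W(y)$, continuous in $y$.

At time $t_*$, Lemma 1 gives near $x_*$
\[
|\psi|^2dx=\big(|a(y)f(u)|+O(\hbar/\tau^2)\big)^2\,dy\,du .
\]
The range of $u$ is $O(1/\tau)$, and $\hbar^2/\tau^5\to0$. For small fixed $\ell$, the conditional law of the final ray and rank therefore converges in total variation. The limit is $\mu\otimes dq$, restricted to $|x(y,t_*)-x_*|<\ell$ and normalized.

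The estimates of Sec.~III hold equally with time reversed, so we may follow the particles backwards. A fraction $W(y)$ of the final ranks stays on the ray $y$, which is within $\eta/2$ of $\gamma$ for small $\ell$. Almost every other rank transfers at one of the finitely many crossings. It then follows a ray with $p_2\ne p_1$ for a fixed time, and gets farther than $2\eta$ from $\gamma$ if $\eta$ is small. The inner limit is thus the $\mu$-average of $W(y)$ over the detected rays, and this tends to $W$. \hfill$\square$

\medskip
For a launch of definite $z$ parity, a passage through $z=0$ is a crossing with $\phi_2=-\phi_1$. Every particle transfers to the image ray, with rank $1-q$. If trajectories are folded into the quadrant $\varrho,z\ge0$, as in \cite{matzkin}, Theorem 3 holds with these passages counted as reflections.

\emph{Examples.} Take $E<0$ and a radial launch from a sphere of radius $r_0<1/|E|$, and follow the wave until its first return to that sphere. At $B=0$ the map $y\mapsto x(y,t)$ is an embedding at each time. The only event on each ray is the turning point, a fold with $\beta_1=2$. Both properties persist for small $B$. The BB trajectories then converge to the classical ones through the caustic. In particular $W=1$ for the closed orbits parallel and perpendicular to the field, whenever they are illuminated.

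Now add a second pulse, launched from a slightly larger sphere with the same angular distribution and relative intensity $g$. At $B=0$ it turns first and crosses the original pulse once, with $\beta_1=-\beta_2=2$ and $\delta=g$. This crossing is transverse and persists for small $B$. An orbit of the original pulse therefore has
\begin{equation}
W=(1-c_Bg)_+ ,
\end{equation}
where $c_B$ is independent of $g$ and tends to 1 as $B\to0$. So $W$ takes every value in $[0,1]$ as $g$ varies, while the recurrence peak itself changes only through the normalization of the state.

\section{Discussion and conclusion}

For short pulses, the question raised in \cite{matzkin} has a quantitative answer. Individual BB trajectories can follow a closed orbit with its classical period. Those that do so start in the interval of ranks (\ref{interval}) and carry the fraction $W$ of the recurrence. This interval need not contain the centre of the pulse. A trajectory started at the maximum of the density may therefore leave the orbit even when $W>0$.

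Regular caustics do not remove any particle from its orbit; they only reverse the order within the pulse. Particles are lost where the front crosses itself. When $P(\mathcal A)=1$ the rank remains uniformly distributed, so the fraction transferred from branch 1 to branch 2 is $\min(1,|\phi_2/\phi_1|)$. The transferred flux is then $\min(|\phi_1|,|\phi_2|)$ in each direction. Moreover, transfers occur only between rays with equal travel times. Each particle that leaves an orbit is thus replaced by one arriving on the same schedule. This is the mechanism by which the ensemble keeps the classical period and weight, even when $W=0$.

The results concern fixed times and the pulse durations of Sec.~II. We have not treated shorter pulses or long-time revivals, and we make no claim about accuracy at the principal quantum numbers near 55 used in \cite{matzkin}. Theorem 3 excludes an orbit that itself passes through a cusp or through the nucleus before it is observed. For a prescribed launch in a strong field, the regularity of a given orbit has to be checked. That check, and the value of $W$, require only classical rays and their Jacobi fields.

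\end{document}
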